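\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\tw}{\mathfrak{t}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\pr}[2]{\langle\!\langle #1,\,#2\rangle\!\rangle}
\newcommand{\half}{\tfrac12}
\newcommand{\St}{S_{\rm top}}
\newcommand{\Sk}{S_{\rm kin}}

\begin{document}
\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\LARGE The exact extended action\\[2mm] for generalized gaugings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfill
\begin{center}{\bf Abstract}\end{center}
{\small We solve the classical master equation of the embedding tensor formalism in closed
form, to all orders in the antifields. The solution holds in every dimension $D\geq4$ and for
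every kinetic term that obeys the Gaillard-Zumino identity. The open gauge algebra is accounted
for by an antifield dependent shift of the field strength of middle rank. In $D=4$ this
completes the expansion of Coomans, De Rydt and Van Proeyen. We show that their infinite set of
ghosts, taken with universal projectors, never gives a proper solution, and we construct a
finite set that does. With this set every $D=4$ gauging is first-stage reducible.}
\vfill
\end{titlepage}
\tableofcontents
\newpage

\section{Introduction}
A gauged supergravity is obtained from an ungauged one by making part of its rigid symmetry
local. The embedding tensor formalism treats all such choices at once. A constant tensor
$\Theta_M{}^\alpha$ specifies which vector couples to which generator, and a hierarchy of higher
forms restores the covariance of the field strengths \cite{dWS}. In four dimensions the vectors
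may be electric or magnetic. The action of de Wit, Samtleben and Trigiante \cite{dWST} contains
both types, together with $2$-forms and topological couplings.

The gauge structure of this action was analysed by Coomans, De Rydt and Van Proeyen
\cite{CDV,CDV2}. They found an open algebra with field dependent structure functions, and a
sequence of zero modes without an apparent end. They placed these tensors in the extended action
of the Batalin-Vilkovisky (BV) formalism \cite{BV,GPS}, up to second order in the antifields.
They left open the higher orders, the stage of reducibility and the extension to other
dimensions. Moreover, the properness condition, on which the existence of propagators depends,
was imposed but not verified.

Much has since been learned about the kinematics. The hierarchy is described by a differential
graded (dg) Lie algebra \cite{Palmkvist,GHP,Lavau,BKS}. Its field strengths are the components
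of one flat connection \cite{GHP,BH}, in extension of the ungauged construction of \cite{CJLP},
and the dynamics can be imposed through duality relations \cite{BH}. On the Lagrangian side,
Henneaux, Julia, Lekeu and Ranjbar \cite{HJLR} showed that a zero-charge limit of the $D=4$
action has the same local BRST cohomology as the conventional action in a suitable duality
frame. Pulmann, \v Severa and Valach \cite{PSV} gave a general method to obtain BV theories from
a topological theory in one more dimension and two Lagrangian boundary conditions. To our
knowledge, none of these works contains an all-order extended action for the embedding tensor
Lagrangian at finite coupling.

We construct such an action here, for the system of forms and matter fields on a fixed metric.
We call a choice of ghosts, ghosts for ghosts, etc.\ a \emph{tower}. Table \ref{tab} compares the
two towers that will be used. The results are the following.
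\begin{enumerate}
\item The master equation has the closed solution (\ref{Sodd}) in odd dimensions and
(\ref{Seven}) in even dimensions. The kinetic term may be nonlinear and may contain higher
derivatives. For the action and the ghosts of \cite{CDV}, the solution is exactly quadratic in
the antifields.
\item The ghosts of \cite{CDV} do not account for all gauge degeneracies. If their projectors
are chosen universally, the extended action is improper for every embedding tensor. If the
magnetic charges have less than maximal rank, it is improper for every choice of projectors.
\item There is a finite tower for which the solution is proper. We prove this for two-derivative
actions with positive kinetic matrices, at any Minkowski vacuum. The stage of reducibility is at
most $\lfloor D/2\rfloor-1$. In $D=4$ it equals one for every gauging, and the complete answer
is (\ref{S4}).
\end{enumerate}

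\begin{table}[t]
\begin{center}\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}\hline
 & free tower & minimal tower\\\hline
dimension & $D=4$ & $D\geq4$\\
ghosts & those of \cite{CDV} & finite in number\\
stage of reducibility & infinite & at most $\lfloor D/2\rfloor-1$\\
master equation & solved to all orders & solved to all orders\\
proper & never & yes\\\hline
\end{tabular}
\caption{\label{tab}The two towers and the properties of their extended actions.}
\end{center}
\end{table}

Section \ref{s:emb} sets up the classical action in any dimension and identifies it with the
known one in $D=4$. Section \ref{s:alg} introduces the towers and the BRST transformations.
Section \ref{s:BV} gives the extended action, proves the master equation and decides properness.
Section \ref{s:concl} contains the conclusions, and the algebraic constructions are collected in
appendix \ref{app}.

\section{The embedding tensor formalism}\label{s:emb}
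We work on $\mathbb R^D$ and drop total derivatives. We write $D=2p+2$ or $D=2p+3$, with
$p\geq1$.

\subsection{General structure}\label{s:general}
A gauging is encoded in a finite-dimensional real dg Lie algebra
\begin{equation}
\g=\g_0\oplus\g_1\oplus\dots\oplus\g_{D-2}\,,\qquad \partial:\g_\ell\to\g_{\ell-1}\,,\qquad
\g_0=\partial\g_1\,.
\end{equation}
We call $\ell$ the level. The $\ell$-forms take values in $\g_\ell$, the map
$\partial:\g_1\to\g_0$ is the embedding tensor, and $\g_0$ is the gauge algebra. The duality
between $\ell$-forms and $(D-2-\ell)$-forms is expressed by a non-degenerate graded symmetric
pairing $\langle\,,\rangle$ of $\g_\ell$ with $\g_{D-2-\ell}$. We require it to be invariant
under the bracket and under $\partial$.

All signs follow from the total degree,
\begin{equation}
|x|=\mbox{form degree}+\mbox{ghost number}-\mbox{level}\,.
\end{equation}
In particular $d$, $\partial$ and the BRST operator anticommute. We put $\dd=d+\partial$. For
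forms $\alpha,\beta$ and $x,y\in\g$ we define
$\pr{\alpha x}{\beta y}=(-1)^{|x||\beta|}\int\alpha\wedge\beta\,\langle x,y\rangle$, and ghost
valued coefficients are extracted with the usual sign rule. This pairing is even in every
dimension. It satisfies
\begin{equation}\label{rules}
\begin{gathered}
\pr xy=(-1)^{|x||y|}\pr yx\,,\qquad \pr{[x,y]}z=\pr x{[y,z]}\,,\\
\pr{\dd x}y=-(-1)^{|x|}\pr x{\dd y}\,,
\end{gathered}
\end{equation}
and the last relation holds for $d$ and $\partial$ separately.

Following \cite{GHP,BH}, we add the potentials into $\cA=\sum_{\ell\geq1}A_\ell$ and define
\begin{equation}\label{calF}
\cF=e^{-\cA}\dd e^{\cA}=\dd\cA+\half[\dd\cA,\cA]+\tfrac16[[\dd\cA,\cA],\cA]+\dots\,,\qquad
\dd\cF+\half[\cF,\cF]=0\,.
\end{equation}
The component $\cF_0=\partial A_1$ is the gauge connection. The other components,
$\cF_\ell=dA_\ell+\partial A_{\ell+1}+\dots$, are the covariant field strengths.

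\subsection{Gauge invariant action}\label{s:action}
An action uses half of the field strengths. For even $D$ we assume that a duality frame has been
chosen, i.e.\ a splitting $\g_p=E\oplus P$ into an electric and a magnetic Lagrangian subspace.
These need not be gauge invariant. For odd $D$ we put $E=\g_p$ and $P=0$. We decompose
$x=x_e+x_m$, where $x_e$ contains $E$ and the levels below $p$, and $x_m$ contains $P$ and the
levels above $p$. Both halves are isotropic.

\paragraph{The topological term.} A variation of the potentials gives
$\delta\cF=\dd_\cF\epsilon$, with $\epsilon=e^{-\cA}\delta e^{\cA}$ and
$\dd_\cF=\dd+[\cF,\,\cdot\,]$. The operator $\dd_\cF$ is skew and squares to zero. Hence for any
two variations
\begin{equation}
\pr{\delta_1\cF_e}{\delta_2\cF_m}-\pr{\delta_2\cF_e}{\delta_1\cF_m}
=\pr{\delta_1\cF}{\delta_2\cF}=0\,.
\end{equation}
Thus $\pr{\delta\cF_e}{\cF_m}$ is a closed $1$-form on field space. If $\cF(t)$ is computed from
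$t\cA$, the local functional
\begin{equation}\label{Stop}
\St=-\int_0^1dt\,\pr{\dot\cF_e(t)}{\cF_m(t)}\qquad\mbox{obeys}\qquad
\delta\St=-\pr{\delta\cF_e}{\cF_m}\,.
\end{equation}
It follows that $\St$, like $\cF_e$, depends only on $A_1,\dots,A_p$ and
$(\partial A_{p+1})_e$. Viewing an action as the generating function of a Lagrangian relation is
in the spirit of \cite{PSV}.

\paragraph{The kinetic term.} Let $\Sk[X]$ be a local functional of an $E$-valued $(p+1)$-form
$X$, of $\cF_0,\dots,\cF_{p-1}$, and of matter fields $\phi$ on which $\g_0$ acts. The classical
action is
\begin{equation}\label{S0}
S_0=\St+\Sk[(\cF_p)_e]\,.
\end{equation}
For odd $D$ we require $\Sk$ to be gauge invariant. For even $D$ we define the $\g_p$-valued form
$G$ by
\begin{equation}\label{G}
G_e=X\,,\qquad \delta_X\Sk=\pr{\delta X}{G_m}\,.
\end{equation}
Let $\theta$ be an odd $\g_0$-valued function. Let $s'$ act on $\phi$ as the gauge transformation
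with parameter $\theta$, and on the other arguments by $s'\cF_0=-d\theta-[\theta,\cF_0]$,
$s'\cF_\ell=-[\theta,\cF_\ell]$ for $0<\ell<p$, and $s'X=0$. Our only requirement is the
Gaillard-Zumino identity \cite{GZ}, for all $X$:
\begin{equation}\label{GZ}
s'\Sk=\half q(G)\,,\qquad q(x,y)\equiv\pr{[\theta,x]}y\,,\qquad q(x)\equiv q(x,x)\,.
\end{equation}
The form $q$ is symmetric on odd arguments.

\subsection{The case $D=4$}\label{s:4d}
Here $\g_1$ has a basis $e_M$, $M=1,\dots,2n$, with $\langle e_M,e_N\rangle=\Omega_{MN}$. We
write $x^M=(x^\Lambda,x_\Lambda)$ and $\Omega(x,y)=x^\Lambda y_\Lambda-x_\Lambda y^\Lambda$, and
$P$ is the subspace $x^\Lambda=0$. The generators $X_{MN}{}^P=\Theta_M{}^\alpha(t_\alpha)_N{}^P$
define
\begin{equation}
[\partial e_M,e_N]=-X_{MN}{}^Pe_P\,,\qquad (x\circ y)^P\equiv X_{MN}{}^Px^My^N\,.
\end{equation}
We take $\g_2=\g_0^*$. The remaining brackets and $\partial|_{\g_2}$ are then fixed by invariance
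of the pairing, and the Jacobi identities follow from $\g_0$-covariance. The failure of the
Leibniz rule, paired with a third element, is a graded antisymmetric trilinear form. Its
components at levels $(0,1,2)$ vanish by the closure constraint. Those at levels $(1,1,1)$ vanish
by the linear constraint $X_{(MN}{}^Q\Omega_{P)Q}=0$. Finally, $\partial^2=0$ is the locality
constraint $\Omega^{MN}\Theta_M{}^\alpha\Theta_N{}^\beta=0$. So the three constraints of
\cite{dWST} are the axioms of section \ref{s:general}.\footnote{Locality follows from the other
two constraints if the gauge algebra acts faithfully on the vectors \cite{dWST}. If it is not
imposed, as in \cite{CDV}, one builds $\g$ from the image of the gauge algebra in
$\mathfrak{sp}(2n)$ and couples the matter to $\Theta A$, with ghost $\Theta c$. The proof of the
master equation for the free tower is then unchanged.}

Let us evaluate (\ref{Stop}). Put $w=A\circ A$ and $\partial A_2=B^Me_M$. At $A_2=0$ we have
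$\cF_1(t)=t\,dA+\half t^2w$ and $\cF_2(t)=\half t^2[dA,A]+\tfrac16t^3[w,A]$. The term with
$\cF_2$ contributes $\tfrac16\pr w{dA}$. The dependence on $B$ follows from
$\delta_B\St=-\int\delta B^\Lambda(\cF_1)_\Lambda$. The result is
\begin{equation}\label{Stop4}
\St=-\int\Big[\tfrac13w_\Lambda dA^\Lambda+\tfrac16w^\Lambda dA_\Lambda
+\tfrac18w^\Lambda w_\Lambda+B^\Lambda\big(dA+\half w+\half B\big)_\Lambda\Big].
\end{equation}
With $B^M=Y^M{}_{NP}B^{NP}$, $Y^P{}_{MN}=X_{(MN)}{}^P$ and
$dx^\mu dx^\nu dx^\rho dx^\sigma=-\varepsilon^{\mu\nu\rho\sigma}d^4x$, these are the terms
${\cal L}_{\rm GCS}+{\cal L}_{{\rm top},B}$ of \cite{CDV}.

The kinetic term of that paper is $\half\pr X{{\cal N}X}$ plus an invariant matter action, so
that $G=X+{\cal N}X$. The fractional linear transformation of the kinetic matrix reads
$(s'{\cal N})X={\cal N}[\theta,G]_e-[\theta,G]_m$. Since the graph of $\cal N$ is isotropic,
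\begin{equation}
s'\Sk=-\half\pr{(s'{\cal N})X}X=\half\pr{[\theta,G]_m}X+\half\pr{[\theta,G]_e}{{\cal N}X}
=\half q(G)\,.
\end{equation}
The action of \cite{CDV} is therefore a special case of (\ref{S0}).

\section{Structure of the gauge algebra}\label{s:alg}
The action fixes the levels up to $p$, but leaves freedom at higher levels. We first describe
this freedom. We then give the BRST transformations, and finally their effect on the action.

\subsection{Towers of ghosts}\label{s:towers}
Three subspaces of $\g_p$ will be needed:
\begin{equation}
I=\partial\g_{p+1}\,,\qquad K=P\cap\ker\partial\,,\qquad J=I+K\,.
\end{equation}
They lie in $\ker\partial$, so $J\cap P=K$. For $x\in\g_1$ and $z\in J$ we have
$[\partial x,z]=\partial[x,z]\in I$, so $J$ is gauge invariant. For even $D$ we have
$I^\perp=\ker\partial$ and $K^\perp=P+I$. Hence $J^\perp=\ker\partial\cap(P+I)=J$, i.e.\ $J$ is
Lagrangian. For odd $D$, $K=0$.

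A \emph{tower} is a dg Lie algebra $\tw=\bigoplus_{\ell\geq0}\tw_\ell$, with finite-dimensional
levels, that agrees with $\g$ at levels $\ell\leq p$ and satisfies $\partial\tw_{p+1}\subset J$.

For even $D$ the antifields require one more datum. A \emph{completion} of $\tw$ is a dg
$\tw$-module $\T=\bigoplus_{\ell\in\mathbb Z}\T_\ell$ with two properties.
\begin{itemize}
\item[(i)] $\T_\ell=\tw_\ell$ for $\ell\geq p$, with the adjoint action, and with the same
$\partial$ for $\ell>p$.
\item[(ii)] There is a non-degenerate, graded symmetric, invariant pairing of $\T_\ell$ with
$\T_{2p-\ell}$, which equals $\langle\,,\rangle$ on $\T_p$.
\end{itemize}
We denote the action by a dot, and extend $\pr{\cdot}{\cdot}$ and $q$ to $\T$. Completions of the
following two towers are constructed in appendix \ref{app}.

\paragraph{The free tower.} In $D=4$, let the positive levels be the free Lie superalgebra
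generated by the $e_M$. The Leibniz rule gives
\begin{equation}
\partial[e_M,e_N]=-2Y^P{}_{MN}e_P\,,\qquad
\partial[e_M,x]=[\partial e_M,x]-[e_M,\partial x]\,.
\end{equation}
On nested brackets, the second equation is the recursion that defines the higher $Y$-tensors in
\cite{CDV}. The relations among brackets at levels $2$ and $3$ are the properties required of the
projectors in that paper. The free tower thus corresponds to \emph{universal projectors}, which
impose graded antisymmetry and the Jacobi identity and nothing else.

\paragraph{The minimal tower.} In any dimension, let $\tw_{p+1}=\hat J$ be a copy of $J$, with
$\partial$ the identification, and let the higher levels vanish. We write $\hat K\subset\hat J$
for the copy of $K$.

\subsection{Formalism without an action}\label{s:brst}
For each level $\ell\geq1$ we introduce $\tw_\ell$-valued forms of all degrees
$r\leq\min(\ell,p+1)$, with ghost number $\ell-r$. They all have total degree zero. The
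$(p+1)$-forms are collected in $\bC$, and the others in $\bA$. The component of $\bC$ at ghost
number zero is called $C$. The $0$-forms at levels $1$ and $2$ are called $c$ and $\eta$.
In this subsection forms of degree above $p+1$ are discarded. Put
\begin{equation}
g=e^{\bC}e^{\bA}\,,\qquad \gamma=\mbox{$0$-form part of }g\,,\qquad \theta=\partial c\,.
\end{equation}
The part of $g^{-1}\dd g$ at ghost number zero is $F=F_0+\dots+F_{p-1}+H$. Here
$F_\ell=\cF_\ell$, and $H$ is $\cF_p$ with $\partial A_{p+1}$ replaced by $\partial C$.

We define the BRST operator by a horizontality condition \cite{BTM}, applied to the flat
connection of \cite{GHP}:
\begin{equation}\label{hor}
\omega\equiv g^{-1}(\dd+s)g=\theta+F\,.
\end{equation}
At level zero and at ghost number zero this is an identity. The other components determine $s\bA$
and $s\bC$ recursively in the level. Now
\begin{equation}
(\dd+s)\omega+\half[\omega,\omega]=g^{-1}s^2g\,.
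\end{equation}
The right-hand side has positive level and ghost number at least two. The left-hand side has no
such component. Hence both sides vanish, and
\begin{equation}\label{sF}
s^2=0\,,\qquad s\theta=-\half[\theta,\theta]\,,\qquad sF=-d\theta-[\theta,F]\,.
\end{equation}
On matter fields $s=s'$, and $s^2\phi=0$ by the second equation.

The components of (\ref{hor}) of form degree at most $p$ do not involve $\bC$, so neither does
$s\bA$. The $0$-form and $(p+1)$-form components are
\begin{equation}\label{sC}
\gamma^{-1}(\partial+s)\gamma=\theta\,,\qquad s\bC=-\partial\bC+\gamma\cdot(H-R)\,,
\end{equation}
where $R$ is the $(p+1)$-form part of $e^{-\bA}(\dd+s)e^{\bA}$. It does not involve $\bC$ either.

To first order in the ghosts we can write $g=g_0e^\lambda$, and (\ref{hor}) becomes
$g_0^{-1}sg_0=\theta-\dd\lambda-[F,\lambda]$. For the free tower, with
$C=-\half B^{MN}[e_M,e_N]$, the three components of $\lambda$ generate the $\Lambda$-, $\Xi$- and
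$\Phi$-transformations of \cite{CDV} with $\Delta B=0$. If $\chi$ runs over all fields and
ghosts, $\sum\chi^*s\chi$ therefore solves the problem without an action to all orders. This part
is a reformulation of known kinematics.

\subsection{Formalism with an action}\label{s:withaction}
Since $\partial C$ lies in $I+K$, we can write $\partial C=\partial A_{p+1}+\kappa$, with
$A_{p+1}$ and $\kappa\in K$ linear in $C$. Then $H=\cF_p+\kappa$ and $H_e=(\cF_p)_e$. So $S_0$ is
a functional of the fields of any tower. For even $D$ we claim that
\begin{equation}\label{topid}
s\St+\pr{sH}{H_m}=-\half q(H)\,,\qquad \delta_C\St+\pr{\delta_CH}{H_m}=0\,,
\end{equation}
where $\delta_C$ is any variation of $C$ alone.

Indeed, (\ref{Stop}) gives for a general variation
\begin{equation}\label{dtop}
\delta\St+\pr{\delta H}{H_m}=-\sum_{\ell<p}\pr{\delta F_\ell}{\cF}+\pr{\delta H}{\kappa}\,.
\end{equation}
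For $\delta_C$ the right-hand side vanishes, because $\delta_CH$ and $\kappa$ both lie in $J$.
For $s$ we use (\ref{sF}), together with the following consequence of flatness:
\begin{equation}\label{flat}
\pr{d\theta}{\cF}=\pr\theta{\dd\cF}=-\half q(\cF)=-\sum_{\ell<p}q(F_\ell,\cF)-\half q(\cF_p)\,.
\end{equation}
The right-hand side of (\ref{dtop}) becomes $-\half q(H-\kappa)-q(H,\kappa)$. This equals
$-\half q(H)$, since $q$ vanishes on the invariant isotropic space $J$. This proves
(\ref{topid}).

For odd $D$ we have $\kappa=0$, the sums in (\ref{flat}) and in $\delta\St$ run over
$\ell\leq p$, and there is no middle term. The same calculation gives $s\St=0$.

\paragraph{Summary.} For odd $D$, $sS_0=0$. For even $D$, (\ref{GZ}) and (\ref{topid}) give
$sS_0=\half q(G-H)$. The nilpotent operator $s$ is then not a symmetry, and its correction is
what makes the algebra open.

\section{BV formalism}\label{s:BV}
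An extended action $S$ has ghost number zero and reduces to $S_0$ when the antifields vanish. To
write the master equation, define an odd derivation $Q$ that annihilates the antifields and acts
on the fields by
\begin{equation}
\delta S=\sum\delta\chi^*\,Q\chi\qquad\mbox{for variations of the antifields.}
\end{equation}
Then $(S,S)=0$ is equivalent to $QS=0$. The conventional signs in the antibracket can be absorbed
in the definition of each antifield.

\subsection{The extended action}\label{s:S}
For odd $D$, the relations $sS_0=0$ and $s^2=0$ show at once that
\begin{equation}\label{Sodd}
S=S_0+\sum\chi^*s\chi
\end{equation}
solves the master equation, for every tower.

For even $D$ we fix a tower and a completion. The antifield of $\bC$ is an odd $(p+1)$-form $\pi$
with values in $\T_{<p}$. We rotate it with the $0$-form ghosts,
\begin{equation}
\Pi=\gamma^{-1}\cdot\pi=\Pi_<+v+\Pi_>\,,
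\end{equation}
where the three terms have level below, equal to and above $p$. The middle term $v$ has the form
degree, level and ghost number of $H$. The main result of this paper is that
\begin{equation}\label{Seven}
\boxed{\begin{aligned}
S&=W+\pr\pi{s\bC}+\sum_{\chi\in\bA,\phi}\chi^*s\chi\,,\\
W&=\St+\Sk[H_e+v_e]-\pr{v_e}{H_m}-\half\pr{\Pi_e}{\Pi_m}
\end{aligned}}
\end{equation}
\emph{solves the master equation whenever $\Sk$ obeys (\ref{GZ}).} Here $\Pi_e=\Pi_<+v_e$ and
$\Pi_m=v_m+\Pi_>$, and $\Sk$ is Taylor expanded in $v$. For an infinite tower, each antifield
number receives finitely many terms.

\subsection{The master equation}\label{s:master}
We write $\hat H=H+v$. From now on $G$ is evaluated at $X=\hat H_e$, so that $y\equiv G-\hat H$
takes values in $P$.

\paragraph{Variation of $W$.} For an even variation, (\ref{rules}) and isotropy give
\begin{align}
-\delta\pr{v_e}{H_m}&=-\pr{\delta v}{H_m}+\pr{\delta H}{v_e}\,,\nonumber\\
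-\half\delta\pr{\Pi_e}{\Pi_m}&=-\pr{\delta\Pi}{\Pi_m}+\half\pr{\delta\Pi}{\Pi}\,.
\end{align}
We add $\delta\Sk=\delta'\Sk+\pr{\delta\hat H}{y+H_m+v_m}$, where $\delta'$ is the variation at
fixed $X$. This yields
\begin{align}
\delta W={}&\delta\St+\pr{\delta H}{H_m}+\delta'\Sk+\pr{\delta\hat H}y+\pr{\delta H}v\nonumber\\
&-\pr{\delta\Pi}{\Pi_>}+\half\pr{\delta\Pi}{\Pi}\,.\label{dW}
\end{align}
The variation stands in the first slot everywhere, so (\ref{dW}) also holds for odd derivations.

\paragraph{The operator $Q$.} Vary only $\pi$. Then $\delta\Pi=\gamma^{-1}\cdot\delta\pi$, and
$\pr{\delta\Pi}\Pi=\pr{\delta\pi}\pi=0$ because the levels do not add up to $2p$. Hence
$\delta W=\pr{\delta\pi}{\gamma\cdot(y-\Pi_>)}$. It follows that $Q=s+\Delta$, where $\Delta$
acts only on $\bC$:
\begin{equation}\label{Delta}
\Delta\bC=\gamma\cdot(y-\Pi_>)-y\,,\qquad
\Delta H=-\partial\Delta C=-\partial(c\cdot y)+\partial\Pi_{p+1}\,.
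\end{equation}
The subtraction of $y$ removes the component at level $p$. Next, $Q\pi=0$ and the first equation
of (\ref{sC}) imply
\begin{equation}\label{QPi}
Q\Pi=-\theta\cdot\Pi-\partial\Pi+\sigma\,,\qquad \sigma\equiv\gamma^{-1}\cdot\partial\pi\,.
\end{equation}
We add the level $p$ component of this equation to $QH=-\theta\cdot H+\Delta H$. The terms
$\partial\Pi_{p+1}$ cancel, and
\begin{equation}\label{QH}
Q\hat H=-\theta\cdot\hat H-\partial(c\cdot y)+\sigma_p\,.
\end{equation}

\paragraph{Calculation of $QW$.} We put $\delta=Q$ in (\ref{dW}) and treat the terms in four
groups.
\begin{enumerate}
\item By (\ref{topid}), $Q\St+\pr{QH}{H_m}=-\half q(H)$.
\item We have $\partial(c\cdot y)=\theta\cdot y+c\cdot\partial y$, and invariance gives
$\pr{c\cdot\partial y}y=-\pr{\partial y}{c\cdot y}=-\pr{\partial(c\cdot y)}y$. Hence
$\pr{\partial(c\cdot y)}y=\half q(y)$. On $\phi$ and the $F_\ell$ the operator $Q$ equals $s'$.
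So (\ref{GZ}) and (\ref{QH}) give
\begin{equation}
s'\Sk+\pr{Q\hat H}y=\half q(\hat H+y)-q(\hat H,y)-\half q(y)+\pr\sigma y
=\half q(\hat H)+\pr\sigma y\,.
\end{equation}
\item Directly, $\pr{QH}v=-q(H,v)+\pr{\Delta H}v$.
\item The form $\pr{\partial\Pi_\ell}{\Pi_{\ell'}}$ is symmetric and requires $\ell+\ell'=2p+1$,
so exactly one of the two levels exceeds $p$. Therefore
$\pr{\partial\Pi}\Pi=2\pr{\partial\Pi}{\Pi_>}$. Similarly $q(\Pi)=2q(\Pi,\Pi_>)+q(v)$. Also
$\pr\sigma\Pi=\pr{\partial\pi}\pi=0$. With (\ref{QPi}) we obtain
\begin{equation}
-\pr{Q\Pi}{\Pi_>}+\half\pr{Q\Pi}\Pi=-\half q(v)-\pr\sigma{\Pi_>}\,.
\end{equation}
\end{enumerate}
The terms with $q$ cancel in the sum, since $\hat H=H+v$. What remains is
\begin{equation}\label{QW}
QW=\pr\sigma{y-\Pi_>}+\pr{\Delta H}v\,.
\end{equation}

\paragraph{The linear terms.} The terms with $\bA^*$ and $\phi^*$ are annihilated by $Q$, because
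$s^2=0$ and neither $s\bA$ nor $s\phi$ contains $\bC$. From (\ref{sC}) we have
$Qs\bC=\partial\Delta\bC+\gamma\cdot\Delta H$. We insert (\ref{Delta}), and note that
$\pr{\partial\pi}y=0$ by counting levels. This gives
\begin{equation}
Q\pr\pi{s\bC}=-\pr{\partial\pi}{\Delta\bC}-\pr\Pi{\Delta H}
=-\pr\sigma{y-\Pi_>}-\pr{\Delta H}v\,,
\end{equation}
which cancels (\ref{QW}). Hence $QS=0$.

\paragraph{Summary and discussion.} For the free tower, (\ref{Seven}) completes the expansion of
\cite{CDV}. At vanishing antifields, (\ref{Delta}) gives $\Delta C=[c,G-H]$, which is their
$\Delta B^{MN}=-2\Lambda^{(M}(G-H)^{N)}$. The terms quadratic in $\pi$ contain the tensor
$\widetilde{\boldsymbol E}$ of the open algebra, and the tensors
$\widetilde{\boldsymbol V}_{(s)}$ that continue the zero modes off-shell. If $\Sk$ is quadratic in
$X$, there are no terms of higher degree in the antifields. Otherwise the higher terms are the
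Taylor coefficients of $\Sk$.

\subsection{Properness}\label{s:proper}
We now take the matter fields to be scalars, and
\begin{equation}\label{twoder}
\Sk=-\half\int d^Dx\,\Big(|D\phi|^2+2{\cal V}(\phi)+\sum_{\ell=1}^{p-1}|F_\ell|^2+|X|^2\Big)
+\half\pr X{{\cal R}(\phi)X}\,.
\end{equation}
The squares are formed with the mostly plus Minkowski metric and with positive definite, scalar
dependent matrices. The last term does not involve the metric and occurs only for even $D$. The
potential $\cal V$ is gauge invariant. We expand around a constant stationary point of $\cal V$,
with all other fields zero.

At momentum $k$, the quadratic part of $S$ defines a complex
\begin{equation}\label{complex}
\dots\to Z_2\to Z_1\to Z_0\to Z_0^*\to Z_1^*\to\dots\,,
\end{equation}
where $Z_j$ is the space of amplitudes at ghost number $j$. The middle arrow is the linearized
field equation. The arrows to its left act on the forms as $-\dd$, with $d=ik\wedge$ and with
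level zero omitted. Those to its right are the transposes at $-k$. The properness condition
\cite{BV,GPS} asks that the rank of the Hessian be half its size. In other words, (\ref{complex})
must be exact for generic $k$.

\subsubsection{The infinite tower is not proper}
We work in $D=4$. Let $r$ be the rank of the magnetic charges $\Theta^{\Lambda\alpha}$, so that
$\dim K=n-r$.

Suppose first that $r<n$. A fluctuation of $A$ with values in $K$ changes neither $F_0$ nor $H_e$
at the linear level. By (\ref{Stop}) it is a null vector of the Hessian, for every $k$. It does
change $H_m$, whereas the linearized $\Lambda$-, $\Xi$- and $\Phi$-transformations leave $H$
invariant. So (\ref{complex}) is not exact at $Z_0$, whatever the projectors. Such redundant
fields are familiar from the passage to the electric frame \cite{dWST,HJLR}, but no ghosts are
provided for them in \cite{CDV}.

For the free tower there is a second failure, which occurs for all $r$. Appendix \ref{a:hom}
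shows that some level $\ell\geq2$ contains an element $z$ with $\partial z=0$ and
$z\notin\partial\tw_{\ell+1}$. Take a $2$-form $\alpha$ with $k\wedge\alpha\neq0$. Then
$\alpha z\in Z_{\ell-2}$ is closed. For $\ell>2$ this is because there are no $3$-form ghosts,
and for $\ell=2$ because $C$ enters $S_0$ only through $\partial C$. If $\alpha z$ were exact, we
would have $\alpha z=k\wedge u+\partial u'$. Multiplying by $k$ would then show that $z$ is
$\partial$-exact, a contradiction. Both arguments use only the linearized generators and zero
modes, so they do not depend on how the higher orders are completed.

\subsubsection{The minimal tower is proper}
For the minimal tower and even $D$, $\pi$ is a single form at level $p-1$. It follows that
$v=-c\cdot\pi$ and $\pr{\Pi_<}{\Pi_>}=-\pr\pi{\eta\cdot\pi}$, where we used
$\pr{c\cdot\pi}{c\cdot\pi}=0$.

The field $C$ enters $\pr\pi{s\bC}$ only through $\pr vH$, by (\ref{sC}). This term combines with
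$-\pr{v_e}{H_m}$ into $\pr{v_m}{H_e}$. Hence $S$ depends on $C$ only through $(\partial C)_e$,
and is invariant under arbitrary shifts of $C$ in $\hat K$. We introduce a $\hat K$-valued
$(p+1)$-form ghost $\psi$ for these shifts and put
\begin{equation}\label{Smin}
S_{\rm min}=S+\pr\pi\psi\,.
\end{equation}
The new term adds $\psi$ to $QC$ and is itself annihilated by $Q$. So the master equation still
holds. For odd $D$ we put $S_{\rm min}=S$.

\emph{We claim that $S_{\rm min}$ is proper.} The complex is finite and its maps are polynomial
in $k$. It therefore suffices to prove exactness at one complex value of $k$. By transposition,
we need only consider $Z_j$, $j\geq0$, at $\pm k$.

\paragraph{Positive ghost number.} For $k\neq0$, $\dd$ is exact on forms with values in
$\tw/\tw_0$. Indeed, contraction with a vector $m$ such that $ik\cdot m=1$ anticommutes with
$\partial$ and is a contracting homotopy. No ghosts are lost by the bound on the form degree,
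since the levels stop at $p+1$. This proves exactness at $Z_j$ for $j\geq2$. A closed element of
$Z_1$ obeys $\dd\lambda=\psi$. Applying $\dd$ gives $\partial\psi=0$, so $\psi=0$ and $\lambda$
is exact.

\paragraph{Ghost number zero.} We choose $k$ real and large in Euclidean signature. After the
Wick rotation, the quadratic part of $-iS_0$ has Hessian $\mathsf A+i\mathsf B$, with $\mathsf A$
and $\mathsf B$ Hermitian. The terms with a metric give $\mathsf A$, and the others give
$\mathsf B$.

Split the scalar fluctuation orthogonally into $\varphi_\parallel$, tangent to the gauge orbit,
and $\varphi_\perp$. The mass matrix annihilates $\varphi_\parallel$, because $\cal V$ is
invariant and stationary. Furthermore
$|D\varphi|^2=|D\varphi_\parallel|^2+k^2|\varphi_\perp|^2$. So for large $k^2$, $\mathsf A$ is a
sum of non-negative terms. A solution $u$ of the linearized equations has
$u^\dagger\mathsf Au=0$, and therefore
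\begin{equation}
D\varphi=0\,,\qquad F_1=\dots=F_{p-1}=0\,,\qquad H_e=0\,.
\end{equation}

For odd $D$ this already gives $H=0$. For even $D$ it gives $G=0$. By (\ref{topid}) the field
equation of $C$ is $\pr{\partial\delta C}{G-H}=0$, so $H$ takes values in $J^\perp\cap P=K$. We
can then set $H=0$ by a $\psi$-transformation.

Now $\partial\,dC=-dH=0$, and hence $dC=0$ because $\partial$ is injective on $\hat J$. The
potentials are thus $\dd$-closed in $\tw/\tw_0$. By the homotopy above they are pure gauge. Once
they are gauged away, $D\varphi=ik\varphi=0$ gives $\varphi=0$. This proves exactness at $Z_0$,
and with it the claim.

The highest ghost number in $S_{\rm min}$ is at most $p+1$. The stage of reducibility is
therefore at most $p=\lfloor D/2\rfloor-1$.

\subsection{The proper solution in four dimensions}\label{s:S4}
Let us write (\ref{Smin}) in components for $D=4$. We identify $\hat J$ with the
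$n$-dimensional space $J\subset\mathbb R^{2n}$. The fields are listed in Table \ref{tab2}.

\begin{table}[t]
\begin{center}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|cc|ccc|c|}\hline
 & $A$ & $B$ & $c$ & $\xi$ & $\psi$ & $\eta$\\\hline
form degree & 1 & 2 & 0 & 1 & 2 & 0\\
ghost number & 0 & 0 & 1 & 1 & 1 & 2\\
values in & $\mathbb R^{2n}$ & $J$ & $\mathbb R^{2n}$ & $J$ & $K$ & $J$\\\hline
\end{tabular}
\caption{\label{tab2}Fields and ghosts of the proper solution in $D=4$.}
\end{center}
\end{table}

Put ${\sf a}=c+A$, ${\sf b}=\eta+\xi+B$ and $H=dA+\half A\circ A+B$. The level $1$ component of
(\ref{hor}) and its $(d+s)$-derivative read, modulo $3$-forms,
\begin{align}
(d+s){\sf a}+\half{\sf a}\circ{\sf a}+{\sf b}&=H\,,\nonumber\\
(d+s){\sf b}+\half{\sf a}\circ{\sf b}-\tfrac14{\sf a}\circ({\sf a}\circ{\sf a})
&=-\half(c\circ H+H\circ c)\,.
\end{align}
These equations give $s$ on all the forms. We write $\pi=-\partial(B^{*M}e_M)$, with $\partial$
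the differential of $\T$. The $2$-form $B^*$ is defined modulo $J$, and $v=-B^*\circ c$. With
$\St$ given by (\ref{Stop4}),
\begin{align}
S_{\rm min}={}&\St+\Sk\big[(H-B^*\circ c)^\Lambda\big]
+\sum_{\chi=A,c,\xi,\eta,\phi}\chi^*s\chi\nonumber\\
&+\int\Big[(B^*\circ c)^\Lambda\big(H-\half B^*\circ c\big)_\Lambda
+\half\Omega(B^*\circ B^*,\eta)+\Omega(B^*,sB+\psi)\Big].\label{S4}
\end{align}
A term $B^*B^*\eta$ of this type is familiar from the Freedman-Townsend model, see \cite{GPS}.

As a check, we count off-shell components with alternating signs:
\begin{equation}
(8n+6n)-\big(2n+4n+6(n-r)\big)+n=3n+6r\,.
\end{equation}
This is the count for $n$ gauge vectors and $r$ auxiliary $2$-forms, as expected from the
elimination of the tensor fields in \cite{dWST}.

\section{Conclusions}\label{s:concl}
We have solved the master equation of the embedding tensor formalism in closed form, in every
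dimension $D\geq4$. In even dimensions the solution shifts the middle field strength by the
antifield of the top form, rotated by the $0$-form ghosts. The only property of the kinetic term
that enters is the Gaillard-Zumino identity.

This also answers the question of reducibility raised in \cite{CDV}. The stage of reducibility
belongs to a choice of generators. The infinite sequence of zero modes can be included in an
exact solution, but with universal projectors that solution is never proper. A complete set of
generators exists whose zero modes stop at the first stage in $D=4$, and at most at stage
$\lfloor D/2\rfloor-1$ in general. The price is that the spaces $J$ and $K$ depend on the
embedding tensor.

Some limits of the analysis should be kept in mind. As in \cite{CDV}, diffeomorphisms and local
supersymmetry are not included. Properness was proved only for the actions (\ref{twoder}) at
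Minkowski vacua. In $D=6,10,\dots$ the existence of a duality frame excludes an unbalanced set of
chiral forms. For $D>4$ we have not compared (\ref{Stop}) term by term with the topological terms
of particular supergravities. Finally, the quantum master equation remains to be studied, and
(\ref{S4}) provides a starting point for this in any duality frame.

\appendix
\section{Useful relations}\label{app}

\subsection{Completion of the free tower}
Put $\T_\ell=\tw_\ell$ for $\ell\geq1$ and $\T_{2-\ell}=\tw_\ell^*$ for $\ell\geq2$, with the
natural pairing and the natural action of $\g_0$. The $e_M$ act on $\T_{\geq1}$ by the bracket,
and $\partial$ is given on $\T_{\geq2}$. Skewness extends these operators uniquely to the
remaining levels. Since the positive levels of $\tw$ are free, we obtain a representation of
$\tw$ by skew operators.

The operator $\partial^2$ is skew and vanishes on $\T_{\geq3}$. It vanishes on $\T_2$ because
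$\partial\tw_2\subset I$ is isotropic. Hence it vanishes on all of $\T$.

The Leibniz rule has to be checked only for $\g_0$, where it is the gauge invariance of
$\partial$, and for the generators $x\in\g_1$. Its failure is then a skew operator that preserves
the level and vanishes on $\T_{\geq2}$. On $\T_1$ the rule reads
\begin{equation}
\langle\partial[x,y],z\rangle-\langle y,\partial[x,z]\rangle=\langle[\partial x,y],z\rangle\,.
\end{equation}
This identity holds in $\g$, and $\partial[x,y]$ is the same in $\tw$ and in $\g$. The other
levels follow by skewness.

\subsection{The minimal tower and its completion}
Let $\g_0$ act on $\hat J$ as it acts on $J$. For two elements of positive levels that add up to
$p+1$, define their bracket as the element of $\hat J$ with the same image under $\partial$ as
their bracket in $\g$.

If $\hat J$ is replaced by the copy of $I$, this is the quotient of $\g$ by the dg ideal
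$\ker\partial|_{\g_{p+1}}\oplus\g_{>p+1}$. So only the identities that involve a general
$u\in\hat J$ need a check. The Jacobi identity is non-trivial only with two elements of $\g_0$,
and says that $J$ is a representation. The Leibniz rule holds by definition for $x\in\g_0$ and is
empty for $x$ above level $1$. For $x\in\g_1$ it reads $[\partial x,u]=[x,\partial u]$. Both
sides are mapped to $[\partial x,\partial u]$ by the injective map $\partial$, so they agree.

For even $D$, put
\begin{equation}
\T_{p+1}=\hat J\,,\qquad \T_p=\g_p\,,\qquad \T_{p-1}=\g_p/J\,,
\end{equation}
with all other levels zero. On $\T_p$ the differential is the quotient map
$\beta\mapsto\bar\beta$. We define
$\langle\bar\beta,u\rangle=-(-1)^p\langle\beta,\partial u\rangle$. Since $J$ is Lagrangian, the
pairing is well defined and non-degenerate. It is $\partial$-invariant by construction.

Let $j:\T\to\tw$ be the identity at levels $p$ and $p+1$, and let $j\bar\beta=\partial\beta$.
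This is a $\g_0$-equivariant chain map. For $x$ of positive level we define $x\cdot t=[x,jt]$.
Then $j(x\cdot t)=[x,jt]$ for all $x$. Every module or Leibniz identity with values at level
$\geq p$ thus follows from the corresponding identity in $\tw$. At level $p-1$, the only
non-trivial one is $\partial(x\cdot\bar\beta)=(\partial x)\cdot\bar\beta$ for $x\in\g_1$. It holds
because $[x,\partial\beta]=[\partial x,\beta]-\partial[x,\beta]$, and the last term lies in $J$.

It remains to show that every $x$ acts by a skew operator. This is clear at level $0$. For
$x\in\g_1$ and $z\in\g_p$, the pairings $\langle x\cdot\bar\beta,z\rangle$ and
$\langle\bar\beta,x\cdot z\rangle$ equal $\langle[x,\partial\beta],z\rangle$ and
$\langle\partial\beta,[x,z]\rangle$, computed in $\g$. Skewness is therefore inherited from $\g$.
For $x$ at level $2$, let $N(x):\T_{p-1}\to\T_{p+1}$ be the part of its action that is not skew.
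The Leibniz rule gives $\partial N(x)=N(\partial x)=0$, and hence $N(x)=0$. Higher levels act as
zero.

\subsection{Homology of the free tower}\label{a:hom}
The free tower is closely related to the complex introduced by Pirashvili \cite{Pirashvili} and
to the enveloping dg Lie algebra of Mostovoy \cite{Mostovoy}. We show that $\partial$ always has
homology at some level $\ell\geq2$.

Consider the Chevalley-Eilenberg complex of $\tw$. It is the graded symmetric algebra on $\tw$,
in which an element of level $\ell$ has degree $\ell+1$. It is finite-dimensional in each degree.
Its differential is the sum of $\partial$ and a term that contains the bracket, and we compute
its homology $\cal H$ with the two corresponding spectral sequences.

Start with the bracket. The homology of a free Lie superalgebra consists of the constants and the
generators, here $\mathbb R\oplus\g_1$ in degrees $0$ and $2$. By the Hochschild-Serre spectral
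sequence, $\cal H$ is obtained from $\bigwedge\g_0\otimes(\mathbb R\oplus\g_1)$ by repeatedly
taking homology. It is therefore finite-dimensional, and its Euler characteristic vanishes unless
$\g_0=0$.

Now start with $\partial$, and suppose that it has no homology at levels $\ell\geq2$. It has none
at level $0$ either. Let $U$ be its homology at level $1$. The first page of the spectral
sequence is the polynomial algebra on $U$, which lies in even degrees and so equals $\cal H$.
Finite-dimensionality forces $U=0$. The Euler characteristic is then $1$, so $\g_0=0$. But in
that case $\partial=0$ and $U=\g_1\neq0$. This contradiction proves the statement.

\end{document}
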